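# Depth-first search makes termination of zone exploration undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward analysis computes the reachable configurations of a timed automaton zone by zone, and discards a zone when it is subsumed by those already stored. Without an abstraction it may run forever, and only sufficient conditions for its termination have been known. We show that breadth-first analysis either stops within exponential time or never stops, and that telling the two cases apart is PSPACE-complete. Finiteness of the zone graph has the same complexity. For depth-first analysis with inclusion checking, termination is undecidable already with three clocks. Termination under all search orders is again decidable.

## Introduction

Timed automata [1] add real-valued clocks to finite automata. They are usually verified by *forward analysis*, which represents sets of clock valuations by *zones* and computes successors until every new zone is subsumed by zones already stored.

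This procedure need not terminate. The usual remedies are to enlarge zones by extrapolation or to compare them by simulation [5]. Both preserve the reachable control states, but the result no longer describes the reachable clock values exactly. It is therefore natural to ask on which automata the exact procedure stops. Mukhopadhyay and Podelski [15] studied this question in 1999 and gave sufficient conditions. To our knowledge it has remained open whether termination can be decided. This includes the simplest variant, which asks whether the zone graph is finite.

In this paper we show that the answer depends on the search order. For breadth-first search we prove a gap theorem: if the search stops at all, it stops after exponentially many rounds. This holds whether subsumption means equality, inclusion in one stored zone, or inclusion in the union of the stored zones. It gives PSPACE-completeness in all three cases.

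Replacing the queue by a stack makes termination undecidable for both forms of inclusion. The reason is that depth-first search can use the stored zones as a memory, which it reads through the subsumption test. Finally, we show that one can decide whether the analysis with inclusion stops under every search order. Both decidability results allow invariants and diagonal constraints. The lower bounds use neither.

### Related work

The distinction between local and global subsumption and the notion of local finiteness come from [15]. Most other work enforces termination by abstraction [7, 4, 2]; see [5] for a survey. The effect of the search order on the number of visited zones is studied in [13], in a setting where every order terminates.

Comon and Jurski [6] showed that the reachability relation is definable in linear arithmetic. Fränzle et al. [10] reproved this by counting integer crossings after the last reset of each clock, and our tick graph adapts their construction. Such formulas describe the union of the reachable zones. Our problems also depend on the individual zones and on the order in which they are found.

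We use three further known ideas. The choice of thresholds in Section 3 is in the style of Rackoff [16]. Reachable zones order the clocks [12]. A cycle that both resets a clock and tests it against a positive lower bound forces time to pass [17]; following [11], we call such a test *lifting*.

### Organization of the paper

Section 1 defines the termination problems and states the results. Section 2 proves undecidability for depth-first search. Section 3 proves the gap theorem, and Section 4 treats termination under all orders. The PSPACE bounds are derived in Section 5. Section 6 lists what remains open.

## 1. Termination Problems for Timed Automata

### 1.1. Timed automata

Let $X$ be a set of $n\ge1$ clocks and let $X_0=X\cup\{x_0\}$. A *valuation* is a map $v:X\to\mathbb R_{\ge0}$, extended by $v(x_0)=0$. An *atom* is a constraint $x-y\prec c$ with $x,y\in X_0$, ${\prec}\in\{<,\le\}$ and $c\in\mathbb Z$. It is *diagonal* if $x,y\in X$. A *zone* is a set of valuations defined by a conjunction of atoms.

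A *timed automaton* $\mathcal A$ has a finite set $Q$ of states, an initial state $q_0$, and an ordered list of transitions $t=(q,g,R,q')$. The guard $g$ is a conjunction of atoms, and $R\subseteq X$ is the set of clocks that are reset. Each state has an invariant $I(q)$, which is a conjunction of upper bounds $x\prec c$. We assume $\mathbf 0\models I(q_0)$. Constants are written in binary, and $M\ge1$ bounds their absolute values.

### 1.2. The zone graph

Write $[R]v$ for $v$ with the clocks of $R$ set to zero. Put $Z_0=\{\mathbf 0+\delta:\delta\ge0,\ \mathbf 0+\delta\models I(q_0)\}$ and

$$\mathrm{Post}_t(Z)=\{[R]v+\delta:\ v\in Z,\ v\models g,\ \delta\ge0,\ [R]v+\delta\models I(q')\}.$$

The *zone graph* has initial node $(q_0,Z_0)$. The $t$-successor of $(q,Z)$ is $(q',\mathrm{Post}_t(Z))$, provided this zone is nonempty. Nodes are always reachable, and paths start at the initial node. The *depth* of a node is its distance from the initial node. The set of nodes of depth at most $d$ is denoted $S_d$.

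A zone is determined by its *bounds* $\sup(x-y)$, for $x,y\in X_0$, and by which of them are attained. This representation is the canonical difference bound matrix (DBM) [8]. Successors and inclusion are computed on DBMs in polynomial time.

A run along a path of $m$ transitions is given by timestamps $\tau_0\le\dots\le\tau_{m+1}$ for the start, the transitions and the end. The runs are the solutions of a system of constraints $\tau_b-\tau_a\prec c$ with $|c|\le M$. We include $\tau_a-\tau_b\le0$ for all $a<b$. The *constraint graph* has an edge $a\to b$ of weight $c$ for each constraint $\tau_b-\tau_a\prec c$.

The *last reset* of a clock is the last transition that resets it, or the start if there is none. The last reset of $x_0$ is the end. If $x$ and $y$ have last resets $a$ and $b$, the final valuation satisfies $x-y=\tau_b-\tau_a$. Hence $\sup(x-y)$ is the shortest distance $\mathrm{dist}(a,b)$. In particular, the finite bounds of a node in $S_d$ are integers of absolute value at most $(d+1)M$.

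### 1.3. Forward analysis

We consider three tests $\theta\in\{=,\subseteq,\cup\}$. A set $P$ of nodes *covers* $(q,Z)$

- for $=$, if $(q,Z)\in P$;
- for $\subseteq$, if $Z\subseteq Z'$ for some $(q,Z')\in P$ (local subsumption);
- for $\cup$, if $Z\subseteq\bigcup\{Z':(q,Z')\in P\}$ (global subsumption).

Forward analysis is the following procedure.

```
Passed := empty;  Waiting := [initial node]
while Waiting is not empty:
    remove a node from Waiting
    if Passed does not cover it:
        store it in Passed and put its successors in Waiting
```

In *breadth-first* search, Waiting is a queue. In *depth-first* search it is a stack, and the successor by the first enabled transition is placed on top.

### 1.4. The termination problems

Each problem takes $\mathcal A$ as input and refers to the test $\theta$.

| Problem | Question |
|---|---|
| $\mathsf{BF}^\theta$ | Does breadth-first search terminate? |
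| $\mathsf{DF}^\theta$ | Does depth-first search terminate? |
| $\mathsf{ALL}^\theta$ | Does the search terminate in every order? |

For the test $=$, all three problems ask whether the zone graph is finite.

**Theorem 1.1.**

1. *$\mathsf{DF}^{\subseteq}$ and $\mathsf{DF}^{\cup}$ are undecidable, already for three clocks.*
2. *For each test $\theta$, $\mathsf{BF}^\theta$ is PSPACE-complete, already for two clocks. If the search terminates in some order, then breadth-first search terminates in time exponential in the size of $\mathcal A$.*
3. *$\mathsf{ALL}^{\subseteq}$ is decidable.*

Define the *$\theta$-depth* of $\mathcal A$ as the least $d$ such that $S_d$ covers every node, or $\infty$ if there is none.

**Lemma 1.2.**

1. *The $\theta$-depth is at most $d$ iff $S_d$ covers all of $S_{d+1}$.*
2. *If the search terminates in some order, the $\theta$-depth is finite.*
3. *If the $\theta$-depth is at most $d$, breadth-first search terminates and stores only nodes of $S_d$.*

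*Proof.* Covering is transitive. Moreover, if $P$ covers a node, the successors of $P$ cover its successors. This gives (1) by induction on the depth.

On termination, Passed covers the initial node and all successors of its own elements. It therefore covers every node, which gives (2).

For (3), let round $0$ treat the initial node, and let round $i+1$ treat the entries produced in round $i$. By induction, Passed covers $S_i$ after round $i$. So all entries of round $d+1$ are discarded. ∎

## 2. Depth-first termination is undecidable

We reduce from the halting problem for two-counter machines started with both counters zero [14]. A machine $\mathcal C$ has an initial instruction $\ell_0$, an instruction $\mathit{halt}$, and instructions of two forms:

- $\ell$: increment $c$ and go to $\ell'$;
- $\ell$: if $c=0$ go to $\ell''$, otherwise decrement $c$ and go to $\ell'$.

We build an automaton $\mathcal A_{\mathcal C}$ on which depth-first search terminates iff $\mathcal C$ halts.

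### Automaton $\mathcal A_{\mathcal C}$

The clocks are $x,y,z$, and there are no invariants. For $a,b\in\mathbb N$, let $\langle a,b\rangle$ be the zone $x-z=a\wedge y-z=b$. Two such zones are equal or disjoint. So both subsumption tests behave as equality while only such zones occur.

The memory consists of five *rings* of states, named $A_1,B_1,A_2,B_2$ and $E$. We use three kinds of transitions.

- A *plain* transition has no guard and no reset.
- A *loop* is a self-loop with guard $z=1$ that resets $z$. It maps $\langle a,b\rangle$ to $\langle a+1,b+1\rangle$.
- A *probe* enters a ring and has guard $z=0$. A probe of $E$ resets $y$ and maps $\langle a,b\rangle$ to $\langle a,0\rangle$. A probe of another ring resets $x$ and maps $\langle a,b\rangle$ to $\langle0,b\rangle$.

Each probe has a *continuation* state, shown after the arrow in the table below. The rows for $\ell$ and $\ell^+$ exist for each instruction other than $\mathit{halt}$. The rows for $\ell^?$ and $\ell^0$ exist for each decrement.

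| State | First transition | Second transition |
|---|---|---|
| $q_0$ | plain to $\mathit{start}$ | plain to $f_1$ |
| $\mathit{start}$ | probe $E\rightsquigarrow\ell_0$ | loop |
| $\ell$ (increment of $c$) | probe $A_c\rightsquigarrow\ell^+$ | loop |
| $\ell$ (decrement of $c$) | probe $B_c\rightsquigarrow\ell^?$ | loop |
| $\ell^?$ | probe $A_c\rightsquigarrow\ell^0$ | plain to $\ell^+$ |
| $\ell^+$ | probe $E\rightsquigarrow\ell'$ | loop |
| $\ell^0$ | probe $E\rightsquigarrow\ell''$ | loop |
| $\mathit{halt}$ | plain to $f_1$ | |

**Rings.** A ring with $m$ probes has states $r_0,\dots,r_{m-1}$, and probe number $i$ enters $r_i$. The state $r_i$ has two plain transitions. The first goes to $r_{i+1}$ and the second to the continuation of probe number $i+1$, with indices modulo $m$.

*Cell $i$* of a ring is the set of nodes with a state of that ring and zone $\langle i,0\rangle$ (for $E$) or $\langle0,i\rangle$ (for the other rings). A cell is *full* if all its nodes are stored, and *empty* if none is.

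**Flooding.** Let $s_1,\dots,s_e$ list the ring states and the states in the first column of the table, except $q_0$. Let $W(s)$ be the zone $x\ge y\ge z$ if $s$ is an instruction or a state of $E$. Otherwise let $W(s)$ be $y\ge x\ge z$.

For each $i$, add states $f_i,f_i'$ and unguarded transitions $f_i\to f_i'\to s_i$. The first resets $z$ and the middle clock of $W(s_i)$. The second resets $z$. For $i<e$, give $s_i$ one more transition, placed before all its others, that goes to $f_{i+1}$ with guard $z=0\wedge 0<x<1$. This guard is false on every $\langle a,b\rangle$ and satisfiable in $W(s_i)$. Finally, every transition entering a state $f_i$, including those in the table, also resets all clocks.

The next lemma says that a probe is a test-and-set operation that remembers its caller.

**Lemma 2.1.** *Suppose that all stored zones have the form $\langle a,b\rangle$, and that the top of the stack is a node produced by a probe. If its cell is full, the node is discarded. If its cell is empty, the search fills the cell and then turns to the continuation of this probe, with the same zone.*

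*Proof.* The first case is immediate. In the second, suppose the probe enters $r_i$. The search follows the ring and stores $r_i,r_{i+1},\dots,r_{i-1}$. The first successor of $r_{i-1}$ is already stored, so it is discarded. The second successor is the continuation of probe number $i$. ∎

A state with a probe and a loop therefore performs a *sweep*. It probes cells $0,1,2,\dots$, fills the first empty one, and continues.

**Lemma 2.2.** *If $\mathcal C$ is at instruction $\ell$ after $t$ steps, depth-first search stores $(\ell,\langle t,0\rangle)$. At that moment:*

- *all stored zones have the form $\langle a,b\rangle$, and every cell is full or empty;*
- *the full cells of $E$ are $0,\dots,t$;*
- *the full cells of $A_c$ and $B_c$ are initial segments, of lengths $\alpha_c$ and $\beta_c$, and counter $c$ equals $\alpha_c-\beta_c$.*

*Proof.* For $t=0$, the probe from $\mathit{start}$ fills cell $0$ of $E$ and leads to $(\ell_0,\langle0,0\rangle)$. Assume the claim for $t$, with $\ell\ne\mathit{halt}$.

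An increment sweeps $A_c$, fills cell $i=\alpha_c$, and reaches $(\ell^+,\langle0,i\rangle)$.

A decrement sweeps $B_c$, fills cell $i=\beta_c$, and reaches $(\ell^?,\langle0,i\rangle)$. It then probes cell $i$ of $A_c$. If the counter was positive, that cell is full. The probe is discarded, the search goes to $(\ell^+,\langle0,i\rangle)$, and the difference of the lengths has decreased by one. If the counter was zero, that cell is the first empty one. It is filled, the search goes to $(\ell^0,\langle0,i\rangle)$, and the difference is again zero.

In every case the search now sweeps $E$ and fills cell $t+1$. It reaches the correct next instruction with zone $\langle t+1,0\rangle$.

It remains to check that the nodes met outside the rings are new. Those with state $\ell$ satisfy $x-y=t$, which identifies the step. Those with state $\ell^?$, $\ell^+$ or $\ell^0$ satisfy $y-x=i$. This also identifies the step, because $i$ is the cell just filled by the sweep of $\ell$ and no cell is filled twice. The nodes within one sweep are distinct. ∎

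**Theorem 2.3.** *For the tests $\subseteq$ and $\cup$, depth-first search terminates on $\mathcal A_{\mathcal C}$ iff $\mathcal C$ halts. Breadth-first search terminates on every $\mathcal A_{\mathcal C}$.*

*Proof.* Inspection of the transitions shows that every node with state $s_i$ has its zone inside $W(s_i)$. Each $f_i$ and each $f_i'$ occurs with a single zone, and $f_i'$ leads to $(s_i,W(s_i))$. Hence the nodes along
$$f_1,f_1',s_1,f_2,f_2',s_2,\dots,s_e,$$
together with the initial node, cover all nodes. This sequence can be entered from $q_0$, so breadth-first search terminates by Lemma 1.2.

If $\mathcal C$ does not halt, Lemma 2.2 shows that depth-first search stores infinitely many nodes.

If $\mathcal C$ halts, the search reaches $\mathit{halt}$ and then $f_1$. No $W(s_i)$ is covered by zones of the form $\langle a,b\rangle$, and the transition to $f_{i+1}$ comes first at $s_i$. So the search stores the whole sequence above. After that it discards every remaining entry. ∎

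This proves Theorem 1.1(1). The reduction uses only the constants $0$ and $1$ and no diagonal guards.

## 3. Bounding the depth

This section proves the following gap theorem.

**Theorem 3.1.** *One can compute from $\mathcal A$ in polynomial time an integer $D$, written in binary, such that for each test the $\theta$-depth is either at most $D$ or infinite.*

The theorem follows from Propositions 3.4 and 3.5. We first describe a finite graph that tracks several runs along one path.

### 3.1. The tick graph

A *stamping* is a map $\sigma:X_0\to\mathbb R$ with $\sigma(x)\le\sigma(x_0)$ for all $x$. It records the present time $\sigma(x_0)$ and the time of each last reset. It represents the valuation $x\mapsto\sigma(x_0)-\sigma(x)$. Its *class* consists of

- the differences $\lfloor\sigma(x)\rfloor-\lfloor\sigma(y)\rfloor$, truncated to $[-M-1,M+1]$;
- the ordering of the fractional parts, and which of them vanish.

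There are at most $N_0=(2M+3)^{(n+1)^2}(n+2)^{n+1}$ classes.

There are three kinds of moves. An *action* takes a transition. A *wait* increases $\sigma(x_0)$ without changing its integer part. A *tick* increases $\sigma(x_0)$ so that its integer part grows by one. The invariant must hold after each move. Every delay is a wait or a sequence of ticks.

Stampings in the same class satisfy the same atoms with constants in $[-M,M]$. They can also match each other's moves so as to remain in a common class. For waits and ticks, choose the new fractional part using an increasing bijection of $[0,1)$ that matches the old fractional parts.

For $k\ge1$, the *tick graph* $G_k$ has as vertices a state together with $k$ classes. An edge is either an action performed in all components, or a wait or tick in one component. A tick in component $j$ is a *$j$-tick*. Walks start at the vertex given by $q_0$ and the zero stamping, unless they are parts of a longer walk.

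A walk *yields* $(v_1,\dots,v_k)$ if $k$ sequences of stampings follow it and end with these valuations. Write $\#_j(x)$ for the number of $j$-ticks after the last reset of $x$. Write $v\approx v'$ if $v$ and $v'$ satisfy the same atoms, with arbitrary integer constants. Every zone is a union of $\approx$-classes.

**Lemma 3.2.**

1. *Every walk yields some tuple. Its actions form a path whose final zone contains the members of the tuple.*
2. *Any $k$ valuations in the final zone of a path are yielded by a walk with that sequence of actions.*
3. *If two walks end in the same vertex and yield $(v_j)$ and $(v_j')$, then $v_j'\approx v_j+\#_j'-\#_j$ for each $j$.*

*Proof.* Part (1) follows by matching moves. For (2), take $k$ runs and interleave their delays between consecutive transitions. For (3), the final stamping of component $j$ satisfies $\#_j(x)=\lfloor\sigma(x_0)\rfloor-\lfloor\sigma(x)\rfloor$, and the final vertex fixes the ordering of the fractional parts. ∎

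### 3.2. Inclusion and union

Say that $\mathcal A$ is *$(k,d)$-shallow* if any $k$ valuations in the zone of a node also lie together in a node of $S_d$ with the same state. Put
$$N=|Q|N_0^k,\qquad \lambda=8knN,\qquad D_k=\lambda^{kn^2+1}.$$
The graph $G_k$ has at most $N$ vertices.

**Lemma 3.3.** *If $\mathcal A$ is $(k,d)$-shallow for some $d$, then it is $(k,D_k)$-shallow.*

*Proof.* Let $v_1,\dots,v_k$ lie in the zone of a node. We first stretch their large clock differences, then apply the hypothesis, and finally shorten the resulting walk.

*Clusters.* There are at most $kn^2$ positive numbers of the form $|v_j(x)-v_j(y)|$ with $x,y\in X_0$. So for some $B\in\{1,\lambda,\dots,\lambda^{kn^2}\}$, none of them lies in $(B,\lambda B]$. For each $j$, the relation $|v_j(x)-v_j(y)|\le B$ is then an equivalence on $X_0$. Call its classes the *$j$-clusters*. They are ordered by value, and distinct clusters are more than $\lambda B$ apart.

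Take a walk yielding $(v_j)$. The *$j$-span* of a cluster is the part of the walk between the earliest and the latest last reset of its members. A *$j$-break* is the part between two consecutive $j$-spans. A $j$-span contains at most $B$ $j$-ticks, and a $j$-break contains at least $\lambda B$.

*Protect* the last resets and, for each $j$, the $j$-ticks inside $j$-spans. Later we will protect at most $kn$ further edges. In all there are at most $n+knB+kn\le3knB$ protected edges. They cut the walk into at most $4knB$ *free segments*.

Inserting copies of a closed walk occurring in a free segment, or deleting such a closed walk, preserves the last resets and the final vertex. It also preserves the number of $j$-ticks in each $j$-span. By Lemma 3.2(3), the new walk yields valuations equivalent to $v_j+\zeta_j$, where

$$\zeta_j\text{ is an integer vector, constant on each }j\text{-cluster, with }\zeta_j(x_0)=0.\tag{$*$}$$

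*Stretching.* Each $j$-break has a free segment with at least $\lambda B/(4knB)=2N$ $j$-ticks. This segment contains a closed walk with a $j$-tick. Insert many copies of one such closed walk for every $j$ and every $j$-break. We obtain a tuple $(v_j')$ with $v_j'\approx v_j+\zeta_j$ as in $(*)$. Its clusters are in the same order and are at least $(d+1)(M+1)$ apart.

*Shortening.* By hypothesis, $(v_j')$ is yielded by a walk with at most $d$ actions that ends in the same state. Define its spans, breaks and protected edges using the same clusters. The bound $B$ for spans still holds.

Every $j$-break now contains $M+1$ $j$-ticks with no action between them. After the last of these, $\lfloor\sigma(x_0)\rfloor-\lfloor\sigma(x)\rfloor\ge M+1$ for all $x\in X$ in component $j$. A delay of exactly one then leaves the class unchanged. So the vertex reached has a $j$-tick self-loop. Protect this last tick, once for each break.

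Delete closed walks until every free segment has fewer than $N$ edges. The result has at most $4knBN=\lambda B/2$ edges. It yields valuations $v_j''\approx v_j+\zeta_j$, for new vectors $\zeta_j$ satisfying $(*)$.

Let the last resets of $x$ and $y$, in this order, delimit a $j$-break. Then
$$v_j''(x)-v_j''(y)<\lambda B/2+1\le\lambda B<v_j(x)-v_j(y).$$
Hence $\zeta_j(x)<\zeta_j(y)$. Insert $\zeta_j(y)-\zeta_j(x)$ copies of the self-loop after the protected tick of this break. This does not affect the other components.

Once this is done for all breaks, every $\zeta_j$ is zero. The final walk has at most $\lambda B\le D_k$ actions and yields valuations equivalent to $v_1,\dots,v_k$. Its zone therefore contains them all. ∎

**Proposition 3.4.** *A finite $\cup$-depth is at most $D_1$. A finite $\subseteq$-depth is at most $D_k$ for $k=n(n+1)$.*

*Proof.* The $\cup$-depth is at most $d$ exactly when $\mathcal A$ is $(1,d)$-shallow. This gives the first claim.

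If the $\subseteq$-depth is finite, then $\mathcal A$ is $(k,D_k)$-shallow by Lemma 3.3. Let $F$ be a finite set of atoms sufficient to define all zones of $S_{D_k}$, and let $(q,Z)$ be any node.

For distinct $x,y\in X_0$, the atoms $x-y\prec c$ are linearly ordered by implication. So a single $v_{xy}\in Z$ violates every such atom of $F$ that is violated anywhere in $Z$. Some $(q,Z')\in S_{D_k}$ contains all $k$ valuations $v_{xy}$. Each atom defining $Z'$ holds for these valuations, and hence throughout $Z$. Thus $Z\subseteq Z'$. ∎

### 3.3. Equality

Here we use $G_1$. Put $N=|Q|N_0$ and $K=(nN+1)(2M+4)2^{(n+1)^2}$.

**Proposition 3.5.** *If the zone graph is finite, every finite bound of every node lies in $[-K,K]$. The graph then has at most $|Q|(4K+3)^{(n+1)^2}$ nodes, which also bounds its $=$-depth.*

*Proof.* Suppose a path ends in a zone with a finite bound outside $[-K,K]$. We produce infinitely many nodes.

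*Case 1: $K<\sup(x-y)<\infty$.* Take a walk along this path that yields a valuation with $x-y>K$. It has at least $K$ ticks between the last resets of $x$ and $y$.

Call the set of pairs with a finite bound the *pattern* of a zone. A shortest distance is finite exactly when a path exists. So, by the DBM operations, the pattern of a successor depends only on the previous pattern and the transition.

Two of the $K$ ticks start at the same vertex and with the same pattern. Repeat the walk between them. The final pattern is unchanged, so $\sup(x-y)$ remains finite, but it becomes arbitrarily large.

*Case 2: $\inf(x-y)>K$.* Take a run whose final value of $x-y$ is less than $\inf(x-y)+\frac12$. Strictly between the times of the last resets of $x$ and $y$, choose $nN+1$ disjoint time intervals of length $2M+3$.

Fix one interval, and contract its middle unit subinterval linearly to length $\frac12$. This takes $x-y$ below its infimum, so some constraint is violated. Contraction preserves the signs of time differences and does not increase their absolute values. The violated constraint therefore has a constant $c\le-1$. It comes from a guard that *lifts* some clock $u$, meaning that it implies $u\ge1$.

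The two timestamps of this constraint are at most $M+\frac12$ apart, and the period between them meets the contracted subinterval. The earlier one is the last reset of $u$ before the guard is checked. This reset thus lies in the chosen interval.

We obtain $nN+1$ transitions, each resetting a clock that is lifted before or at its next reset. Two of them concern the same clock $u$ and lead to the same vertex of $G_1$. The closed walk from just after the first to just after the second lifts $u$ and ends by resetting it.

Repeat this closed walk $h$ times. In every run along the new path, each copy lasts at least one time unit. Hence $\inf(x-y)\ge h$. ∎

## 4. The local finiteness problem

Call a path *bad* if none of its nodes is included in an earlier node of the path with the same state. Following [15], $\mathcal A$ is *locally finite* if it has no infinite bad path.

Local finiteness is exactly $\mathsf{ALL}^{\subseteq}$. A search that follows an infinite bad path never stops. Conversely, the nodes stored by a nonterminating search form an infinite, finitely branching tree, and an infinite branch of it is bad.

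We show that an infinite bad path can always be chosen to have a finite description. For $O\subseteq X$ with indicator vector $e$, and integers $0\le a\le b$, put
$$Z\oplus h=\{v+de:\ v\in Z,\ ha\le d\le hb\}.$$

A *certificate* consists of $O,a,b$, a path $t_1\cdots t_j$ with nodes $(q_s,Z_s)$, and an index $i<j$ with $q_i=q_j$, such that:

- **(C1)** $Z_j=Z_i\oplus1$;
- **(C2)** $\mathrm{Post}_{t_{s+1}}(Z_s\oplus h)=Z_{s+1}\oplus h$ for all $i\le s<j$ and $h\in\mathbb N$;
- **(C3)** the path $t_1\cdots t_i(t_{i+1}\cdots t_j)^\omega$ is bad.

By (C1) and (C2), position $s+h(j-i)$ of this infinite path carries the zone $Z_s\oplus h$, for $i\le s<j$.

**Proposition 4.1.** *If $\mathcal A$ has an infinite bad path, it has a certificate.*

We prove this in the next three subsections.

### 4.1. Gaps between clocks

Along a path, maintain a list $x_1,\dots,x_n$ of the clocks, oldest first. Each transition moves the clocks it resets to the end, and otherwise keeps the order. Put $x_{n+1}=x_0$. Every valuation of the current zone $Z$ satisfies $x_1\ge\dots\ge x_{n+1}$. For $i\le j$, let $L_{ij}$ and $U_{ij}$ be the infimum and supremum of $x_i-x_j$ on $Z$.

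**Lemma 4.2.** *For $i\le j\le k$,*
$$U_{ij}+U_{jk}-M\le U_{ik}\le U_{ij}+U_{jk},\qquad L_{ij}+L_{jk}\le L_{ik}\le L_{ij}+L_{jk}+M.$$

*Proof.* Only the inequalities involving $M$ need proof. Let $p\le p'\le p''$ be the last resets of the three clocks. We may assume that they are distinct.

If $U_{ik}$ is finite, a shortest path from $p$ to $p''$ has an edge $a\to b$ with $a<p'\le b$, of some weight $c\le M$. Using the backward edges of weight zero,
$$\mathrm{dist}(p,p')\le\mathrm{dist}(p,a)+c,\qquad\mathrm{dist}(p',p'')\le c+\mathrm{dist}(b,p'').$$
The sum of the right-hand sides is $U_{ik}+c$.

Similarly, a shortest path from $p''$ to $p$ has an edge $b\to a$ with $a<p'\le b$, of weight $c\ge-M$. Here $\mathrm{dist}(p'',p')\le\mathrm{dist}(p'',b)$ and $\mathrm{dist}(p',p)\le\mathrm{dist}(a,p)$. Adding these gives $-L_{jk}-L_{ij}\le-L_{ik}-c$. ∎

The *$r$-th gap* of $v$ is $\gamma_r(v)=v(x_r)-v(x_{r+1})$. Put $l_r=L_{r,r+1}$ and $u_r=U_{r,r+1}$. Define $\mathrm{size}_r=u_r$ if $u_r$ is finite, and $\mathrm{size}_r=l_r$ otherwise. A difference $x_i-x_j$ *crosses* $r$ if $i\le r<j$.

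**Lemma 4.3.** *Let $v$ satisfy the bounds of $Z$ on all differences that do not cross $r$. If $\gamma_r(v)<u_r-2M$, it satisfies the upper bounds on the crossing differences. If $\gamma_r(v)>l_r+2M$, it satisfies their lower bounds.*

*Proof.* In the first case, if $U_{ij}$ is finite, Lemma 4.2 gives
$$v(x_i)-v(x_j)\le U_{ir}+\gamma_r(v)+U_{r+1,j}<U_{ij}.$$
The second case is symmetric. ∎

Consequently, without leaving $Z$, we may *raise* the $r$-th gap to any value below $u_r-2M$, or *lower* it to any value above $l_r+2M$. This is done by shifting $x_1,\dots,x_r$ together, so the other gaps do not change. If the gap exceeds $M$ both before and after, no guard or invariant notices the change.

**Lemma 4.4.** *We always have $\mathrm{size}_n\le M+1$. Let $Z'\neq\emptyset$ be the set of valuations of $Z$ that can take a given transition, and let $i<j$. On $Z'$, the infimum of $x_i-x_j$ is at most*
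$$\sum_{i\le k<j}(\mathrm{size}_k+2M+1).$$
*If its supremum is finite, then $\gamma_k\le\max(\mathrm{size}_k,M)$ on $Z'$ for $i\le k<j$.*

*Proof.* If $u_n$ is finite, an invariant bounds it by $M$. Capping all timestamps of a run at $M+1$ units after the last reset of $x_n$ gives another run. So $l_n\le M+1$.

For the infimum, take $v\in Z'$ and lower each gap $k$ exceeding $l_k+2M+1$ to that value. For the supremum, note that if $u_k=\infty$ and $\gamma_k(v)>M$ for some $v\in Z'$, then this gap can be raised without bound inside $Z'$. ∎

### 4.2. Finding long phases

Fix an infinite bad path. If all sizes along it were bounded, Lemma 4.2 would leave only finitely many nodes, and one would repeat. Let $r$ be the largest index for which $\mathrm{size}_r$ is unbounded. Then $r<n$.

We now drop the index $r$. Thus $l_s$ and $u_s$ denote the bounds of the $r$-th gap at position $s$ of the path, and the size of a position is its $\mathrm{size}_r$. Let $O$ be the current set of the $r$ oldest clocks. On the current zone, the gap is $\gamma(v)=\min_Ov-\max_{X_0\setminus O}v$.

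An *epoch* is a maximal interval of positions between which no clock of $O$ is reset. During an epoch the gap never decreases along a run, so $l_s$ is nondecreasing.

Within an epoch, the new gap after a transition is the old gap plus some old gaps of index greater than $r$. After a reset in $O$, it is a possibly empty sum of old gaps of index greater than $r$. Lemma 4.4 therefore gives a constant $C$ with these properties:

- **(P1)** Every epoch starts with size at most $C$.
- **(P2)** Within an epoch, a step increases the size by at most $C$.
- **(P3)** If the guard or target invariant of a step within an epoch bounds a crossing difference from above, then afterwards $u\le C$ or $u=\infty$.

The *context* $\kappa_s$ is the set of vectors $(v(x)-v(y))_{x,y\in O}$ with $v\in Z_s$. Contexts are compared only when their sets $O$ agree. The *profile* of a position records:

- the state, the order of the clocks, and which bounds are infinite or attained;
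- all $L_{ij}$ and $U_{ij}$ with $r<i<j$;
- for $i\le r<j$, the number $L_{ij}-L_{ir}-l-L_{r+1,j}$ and, when $U_{ij}$ is finite, the number $U_{ir}+u+U_{r+1,j}-U_{ij}$.

The last two numbers lie in $[0,2M]$. So only finitely many profiles occur, say $\Pi$. The *mark* of a position is its profile together with $(l,u)$.

For a fixed profile, the zone is determined by the context, $l$ and $u$, and it depends monotonically on them. Since the path is bad, we have:

$$s<s',\ \text{equal profiles},\ \kappa_{s'}\subseteq\kappa_s\quad\Longrightarrow\quad l_{s'}<l_s\ \text{ or }\ u_{s'}>u_s.\tag{4.1}$$

Within an epoch, the context can only shrink. It is the projection of those valuations of the epoch's first zone that can execute the steps taken so far. This ability depends only on the class of the stamping $-v$, so the context changes at most $N_0$ times. A *phase* is a maximal part of an epoch with constant context.

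Write $s'\lhd s$ if $s'<s$ and $\kappa_{s'}\supseteq\kappa_s$. This relation is transitive, and it includes all ordered pairs of distinct positions within an epoch. Let $\mathrm{Cov}(s)$ be the set of marks of the positions $s'\lhd s$. By (4.1), the mark of $s$ is not in $\mathrm{Cov}(s)$. The *height* of $s$ is the largest size in $\mathrm{Cov}(s)$, or $0$ if this set is empty.

**Lemma 4.5.** *There are a mark $m$ and a number $V$ such that arbitrarily long phases start at positions with mark $m$ and height at most $V$.*

*Proof.* Give the marks positive weights with finite sum, and let $\mu(s)$ be the total weight of $\mathrm{Cov}(s)$. Heights are unbounded by (P1) and (P2). Define
$$\omega=\lim_{H\to\infty}\ \inf\{\mu(s):\mathrm{height}(s)\ge H\}.$$
Choose positions $s_k$ with heights tending to infinity and $\mu(s_k)\to\omega$. Choose $s_k'\lhd s_k$ with sizes tending to infinity.

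By (P1) and (P2), the distance from the start of its epoch to $s_k'$ tends to infinity. The phases cut this stretch into at most $N_0+1$ pieces. Pass to a subsequence on which each piece has either constant length or length tending to infinity. Let $p_k$ be the start of the first piece of the second kind.

The position $p_k$ is at bounded distance from the start of its epoch, so its size is bounded. We may therefore assume that its mark is a fixed $m$.

Since $p_k\lhd s_k$, the set $\mathrm{Cov}(s_k)$ contains the disjoint union of $\mathrm{Cov}(p_k)$ and $\{m\}$. Hence $\limsup\mu(p_k)<\omega$. By the definition of $\omega$, the heights of the $p_k$ are bounded. ∎

### 4.3. Building a certificate

*Proof of Proposition 4.1.* By (P2) and König's lemma, there is an infinite sequence of marks and transitions all of whose prefixes occur at the start of phases given by Lemma 4.5. We first choose two positions in this sequence.

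*Choosing $i$ and $j$.* The value $l$ is nondecreasing. By (4.1), along the occurrences of a repeated profile, $u$ is finite and strictly increasing. So $u=\infty$ only finitely often, and $u\to\infty$. Enlarge $V$ so that it bounds $l$ wherever $u=\infty$.

From some position on, $u$ is finite and exceeds $C+3M+1$, and either $l$ is constant or $l>V+2M$. Call these positions *late*. By (P3), no step between late positions bounds a crossing difference from above. Raising the gap therefore preserves executability of such steps.

For late $s<s'$, take a valuation of $Z_s$ that executes the steps up to $s'$, and raise its gap using Lemma 4.3. This gives $u_{s'}\ge u_s-2M$. Let $w=\Pi(4M+1)+1$. Among any $w$ consecutive positions, some profile occurs $4M+2$ times. Consequently,

$$u_{s'}>u_s\quad\text{for late }s\text{ and }s'\ge s+w.\tag{4.2}$$

The width $u-l$ either takes some value infinitely often or tends to infinity. So we can choose late positions $i<j$ with the same profile and the same next $2w$ transitions such that $a=l_j-l_i$ and $b=u_j-u_i$ satisfy:

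- $b$ exceeds $V$ and every finite value of $u$ before position $i$;
- either $a=b$, or else $a<b$ and $u_i-l_i>4M$.

Fix a phase from Lemma 4.5 that realizes the sequence up to $j+2w$. From now on, $i$ and $j$ denote the corresponding positions of the bad path, and $O$ is the set of the $r$ oldest clocks in this phase.

*Condition (C1).* The bounds of $Z_j$ are those of $Z_i$, except that crossing lower bounds are increased by $a$ and crossing upper bounds by $b$. This gives $Z_i\oplus1\subseteq Z_j$, with equality when $a=b$.

Suppose $a<b$ and let $v\in Z_j$. The vector $v-de$ satisfies the noncrossing bounds of $Z_i$ for all $d$. It satisfies the crossing upper bounds for $d\ge b$ and the crossing lower bounds for $d\le a$. Since $u_i-l_i>4M$, Lemma 4.3 gives a $d_0$ for which it satisfies both. The point $d\in[a,b]$ closest to $d_0$ also satisfies both, so $v\in Z_i\oplus1$.

*Condition (C2).* Raising the gap preserves executability, which gives the inclusion $\supseteq$. Conversely, suppose $v+de$ takes the step, where $v\in Z_s$ and $ha\le d\le hb$.

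If $\gamma(v)>M$, then $v$ takes the step with the same delay, and the two results differ by $de$.

Otherwise $l_s\le M$, so $a=0$. Raise the gap of $v$ to $\min(\gamma(v)+d,M+1)$. The result $v_1$ lies in $Z_s$ by Lemma 4.3, and $v+de=v_1+d'e$ with $0\le d'\le d$. Either $d'=0$ or $\gamma(v_1)>M$. In both cases $v_1$ takes the step with the same delay, and the results differ by $d'e$.

*Condition (C3).* The periodic path agrees with the bad path up to position $j+2w$. Suppose that its node at $s'$ is included in its node at $s<s'$.

First let $s\ge i$. Applying $\oplus h$ to two zones adds the same closed interval to the ranges of their crossing differences. So if the results are included in one another, the original zones are too. After position $i$, every stretch of at most $2w$ steps is obtained by some $\oplus h$ from a stretch of the bad path. This excludes $s'-s\le2w$. By (4.2), it also shows that $u$ strictly increases over any $w$ to $2w$ steps, and hence over any longer stretch. This excludes $s'-s>2w$.

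Now let $s<i$. Then $s'\ge j$, so the included zone is $Z_{s''}\oplus h$ with $i\le s''<j$ and $h\ge1$. It contains valuations in which all clocks of $O$ are strictly larger than the others. Thus $O$ is also the set of the $r$ oldest clocks at $s$, and $\kappa_s$ contains the context of our phase.

It follows that either $s$ lies in the phase before $i$, or its mark belongs to $\mathrm{Cov}$ of the start of the phase. Inclusion gives $u_s\ge b$. By the choice of $b$ and $V$, this forces $u_s=\infty$ and $l_s\le V$.

If $a=0$, then $Z_{s''}\subseteq Z_{s''}\oplus h\subseteq Z_s$. If $a>0$, then $l_{s''}>l_s+2M$. Each $v\in Z_{s''}$ is then obtained by lowering the gap of $v+hae\in Z_s$, so $v\in Z_s$ by Lemma 4.3. In both cases $Z_{s''}\subseteq Z_s$, which contradicts the badness of the original path. ∎

**Theorem 4.6.** *$\mathsf{ALL}^{\subseteq}$ is decidable.*

*Proof.* For a candidate certificate, $a$ and $b$ are constants. Conditions (C1) and (C2) are therefore sentences of the first-order theory of $(\mathbb R,\mathbb Z,+,<)$, which is decidable [3]. Given these two conditions, so is (C3), because it compares the zones $Z_s\oplus h$ with each other and with finitely many fixed zones.

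Search in parallel for a certificate and for a length at which there is no bad path. By Proposition 4.1 and König's lemma, exactly one of the searches succeeds. ∎

## 5. PSPACE-Completeness of Breadth-First Termination

It remains to prove Theorem 1.1(2).

### PSPACE-membership

By Lemma 1.2 and Theorem 3.1, breadth-first search terminates iff $S_D$ covers $S_{D+1}$. The finite bounds of these nodes have absolute value at most $H=(D+2)M$, so their DBMs have polynomial size. Membership in $S_D$ or $S_{D+1}$ is checked by guessing a path one step at a time. By Savitch's theorem this takes polynomial space. For $=$ and $\subseteq$, we now enumerate pairs of DBMs.

For $\cup$, we also enumerate valuations. Given any valuation, reduce each gap larger than $H+2$ by an integer so that it lies in $(H+1,H+2]$. Then replace the fractional parts by multiples of $1/(n+1)$, keeping their order and keeping zero parts zero. No atom with constant in $[-H,H]$ changes its truth value. So it suffices to consider valuations whose coordinates are multiples of $1/(n+1)$ and at most $n(H+2)$.

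If the search terminates in some order, breadth-first search stores only nodes of $S_D$, each at most once. There are exponentially many such DBMs, and each covering test takes at most exponential time. This gives the bound on the running time.

### PSPACE-hardness

Reachability of a state $q_f$ in a two-clock automaton $\mathcal B$ without diagonal guards is PSPACE-complete [9]. For this question, invariants can be moved into guards.

We first make the zone graph finite. Add to the states a flag for each clock, recording that it has exceeded $M$. For each clock, add transitions that reset it when it equals $M+1$ and set its flag. The original resets clear the flag. Atoms on a flagged clock are replaced by their truth value for values above $M$. Finally, conjoin $x\le M+1\wedge y\le M+1$ to every guard.

Reachability of $q_f$ is preserved. Every zone is now obtained by letting time elapse from a zone inside $[0,M+1]^2$, so there are finitely many nodes.

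From each copy of $q_f$, add a transition to a new state that resets both clocks. Give the new state a self-loop with guard $y=1$ that resets $y$.

If $q_f$ is unreachable, the zone graph is finite and every search terminates. Otherwise the zones at the new state are $x-y=k$ for $k\in\mathbb N$. They are pairwise disjoint, so no search terminates under any of the three tests. As PSPACE is closed under complement, every $\mathsf{BF}^\theta$ and every $\mathsf{ALL}^\theta$ is PSPACE-hard. ∎

## 6. Conclusion

We have shown that termination of exact forward analysis is PSPACE-complete with a queue, and undecidable with a stack under either form of inclusion. The running times differ accordingly. A terminating breadth-first search takes at most exponential time, whereas no computable function bounds the length of a terminating depth-first search. The bound for the union test also says that if all reachable configurations can be reached with a bounded number of transitions, then exponentially many transitions suffice.

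Three questions remain open. Our procedure for local finiteness comes with no complexity bound, and the best lower bound we have is PSPACE-hardness. We have not decided termination under all orders for the union test. Finally, our undecidability proof needs three clocks, and we do not know whether depth-first termination is decidable for two.
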